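\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Tr}{Tr}

\title{Distances and dot products modulo $p^{\ell}$ by elementary means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the theorems of Covert, Iosevich and Pakianathan on distances and dot products modulo an odd prime power. No estimate for exponential sums is assumed.
\end{abstract}

\tableofcontents

\section{Introduction}

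\subsection{Distance sets}

The problems of Erd\H os and Falconer both express the principle that a large subset of Euclidean space has many distances. The principle also makes sense over $\Z_q=\Z/q\Z$. Throughout, $p$ is an odd prime, $q=p^{\ell}$ with $\ell\ge1$, and $d\ge2$. For $E\subset\Z_q^d$ let
\[
\Delta(E)=\{\|x-y\|:x,y\in E\},\qquad \|x\|=x_1^2+\dots+x_d^2 .
\]
One wants a condition on $|E|$ that forces $\Delta(E)$ to contain the group of units $\Z_q^\times$.

For $\ell=1$, Iosevich and Rudnev (\cite{IR07}) showed that $|E|>2p^{\frac{d+1}{2}}$ is enough, using Weil's bound for Kloosterman sums (\cite{Weil48}). Covert, Iosevich and Pakianathan (\cite[Theorem 1.3.1]{CIP}) treated every $\ell$, under the hypothesis that $|E|$ is large compared with
\[
\ell(\ell+1)\,q^{\frac{(2\ell-1)d+1}{2\ell}}=\ell(\ell+1)\,q^dp^{-\frac{d-1}{2}} .
\]
Their proof works with Gauss, Kloosterman and Sali\'e sums to each of the moduli $p,p^2,\dots,p^\ell$.

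Lichtin (\cite{Lichtin}) removed the factor $\ell(\ell+1)$ by $p$-adic analysis. Pham and Xue (\cite{PX}) then gave the simplest proof we know of, which also covers other polynomials. They use Hensel's lemma to descend to the modulus at which a given frequency is primitive, and find cancellation there from the gradient of the polynomial. The size and Fourier decay of the sphere modulo $p$ are quoted, and the decay estimate contains Weil's bound.

\subsection{Dot products and sums of products}

The companion question concerns $\Pi(E)=\{x\cdot y:x,y\in E\}$. When $E=A\times\dots\times A$, this is the $d$-fold sum $A\cdot A+\dots+A\cdot A$. Hart and Iosevich (\cite{HI08}) proved for $\ell=1$ that $\Pi(E)\supset\Z_p^\times$ if $|E|>p^{\frac{d+1}{2}}$. The extension to all $\ell$, with the threshold $\ell q^dp^{-\frac{d-1}{2}}$, is \cite[Theorem 1.3.2]{CIP}.

Nica (\cite{Nica}) removed the factor $\ell$ by computing graph spectra from Eisenstein sums over ring extensions. Recently Iosevich, Morales and Sant (\cite{IMS}) recovered his threshold, up to a factor smaller than $2$, by splitting a character sum according to valuations and using the signs of Ramanujan sums.

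\subsection{The purpose of this article}

We prove both theorems of \cite{CIP} from first principles, in the following form.

\begin{theorem}\label{Thm:distances}
If $E\subset\Z_q^d$ and $|E|>2q^dp^{-\frac{d-1}{2}}$, then $\Delta(E)\supset\Z_q^\times$.
\end{theorem}

\begin{theorem}\label{Thm:dot}
If $E\subset\Z_q^d$ and $|E|>q^dp^{-\frac{d-1}{2}}$, then $\Pi(E)\supset\Z_q^\times$.
\end{theorem}

For product sets, Theorem \ref{Thm:dot} reads as follows.

\begin{corollary}
If $A\subset\Z_q$ and $|A|>q^{\frac{2\ell-1}{2\ell}+\frac{1}{2\ell d}}$, then every unit of $\Z_q$ is a sum of $d$ elements of $A\cdot A$.
\end{corollary}

\begin{remark}
These statements hold for all $p$, $\ell$ and $d$ as above, and imply the corresponding ones in \cite{CIP}. The removal of the factors depending on $\ell$ is due to \cite{Lichtin} and \cite{Nica}. Our contribution is the proofs.
\end{remark}

There are three simplifications.

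\begin{enumerate}
\item The passage from $p$ to $p^\ell$ rests on one observation: a short segment transverse to the sphere meets it exactly once. This both counts the points of the sphere and produces the cancellation. There is no induction on the exponent, and no modulus between $p$ and $q$ appears. The resulting estimate, in which only two residue classes contribute at high frequencies, is that of \cite[Section 2]{PX}.

\item Weil's bound, which the distance proofs above take as given, is obtained from one dimension count and one identity for quadratic extensions. Curves, $L$-functions, derivatives and multiplicities of zeros are not needed. This is a pared-down form of the Stepanov--Bombieri method, and its sources are listed in Section \ref{Sec:sums}. A reader who prefers to quote the bound may skip Proposition \ref{Prop:Weil}.

\item The dot-product theorem is proved by counting the points common to two hyperplanes. It needs neither characters nor eigenvalues. For second-moment counts of this kind over finite fields, see \cite{CILRR} and \cite{MP}.
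\end{enumerate}

\subsubsection{Fourier notation in $\Z_q^d$}

Sets are identified with their indicator functions, and $\delta$ is the indicator of the zero vector. Let $\chi(x)=e^{2\pi ix/q}$ on $\Z_q$ and $\psi(x)=e^{2\pi ix/p}$ on $\F_p=\Z_p$. With $\widehat f(m)=q^{-d}\sum_xf(x)\chi(-m\cdot x)$, orthogonality of characters gives
\begin{equation}\label{fourier}
f(x)=\sum_{m\in\Z_q^d}\widehat f(m)\chi(m\cdot x),\qquad
\sum_{m\in\Z_q^d}|\widehat f(m)|^2=q^{-d}\sum_{x\in\Z_q^d}|f(x)|^2 .
\end{equation}

\section{Proof of the Distance Result (Theorem \ref{Thm:distances})}

As in \cite{IR07} and \cite{CIP}, the theorem follows from an estimate for the Fourier transform of a sphere. We state it first modulo $p$ and then modulo $q$. The zero frequency is included, so the size of the sphere needs no separate treatment. Both lemmas are proved in Section \ref{Sec:prelim}.

\begin{lemma}\label{Lem:field}
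For $t\in\F_p^\times$ and every $\mu\in\F_p^d$,
\[
\Big|\sum_{z\in\F_p^d,\ \|z\|=t}\psi(\mu\cdot z)-p^{d-1}\delta(\mu)\Big|\le2p^{\frac{d-1}{2}} .
\]
\end{lemma}

\begin{lemma}\label{Lem:ring}
Let $t\in\Z_q^\times$ and $S_t=\{x\in\Z_q^d:\|x\|=t\}$. For every $m\in\Z_q^d$,
\[
\big|\widehat{S_t}(m)-q^{-1}\delta(m)\big|\le2q^{-1}p^{-\frac{d-1}{2}} .
\]
\end{lemma}

Fix a unit $t$. By \eqref{fourier}, the number of pairs in $E\times E$ at distance $t$ is
\[
\lambda_t=\sum_{x,y\in E}S_t(x-y)=q^{2d}\sum_m|\widehat E(m)|^2\,\widehat{S_t}(m).
\]
Since $\widehat E(0)=q^{-d}|E|$ and $\sum_m|\widehat E(m)|^2=q^{-d}|E|$, Lemma \ref{Lem:ring} gives
\[
\Big|\lambda_t-\frac{|E|^2}{q}\Big|\le\frac{|E|}{q}\cdot2q^dp^{-\frac{d-1}{2}} .
\]
Hence $\lambda_t>0$ when $|E|>2q^dp^{-\frac{d-1}{2}}$. \qed

\section{Proof of the Dot-Product Result (Theorem \ref{Thm:dot})}

Suppose that a unit $t$ is missing from $\Pi(E)$. Let $F=E\setminus p\Z_q^d$, and write $|E|=\alpha q^d$ and $|F|=\beta q^d$, so that $\alpha\le\beta+p^{-d}$. We must show that $\alpha^2\le p^{1-d}$, and may assume that $F$ is nonempty.

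For $y\in F$, the hyperplane $H_y=\{x\in\Z_q^d:x\cdot y=t\}$ has $q^{d-1}$ points. Given $y,y'\in F$, let $k=k(y,y')\le\ell$ be maximal with $y\equiv y'\pmod{p^k}$. We claim that
\begin{equation}\label{planes}
|H_y\cap H_{y'}|\le p^kq^{d-2}.
\end{equation}
This is clear if $y=y'$. Otherwise $k<\ell$ and $y'-y=p^kw$ with $w\not\equiv0\pmod p$. The intersection is then defined by $x\cdot y=t$ and $p^k(x\cdot w)=0$. If it contains a point $x$, then $x\cdot y$ is nonzero modulo $p$ while $x\cdot w$ is zero modulo $p$, so $y$ and $w$ are independent modulo $p$. The map $x\mapsto(x\cdot y,x\cdot w)$ therefore has an invertible $2\times2$ minor, and its fibers have $q^{d-2}$ points. There are $p^k$ admissible values of $x\cdot w$, which proves \eqref{planes}.

A residue class modulo $p^j$ has $q^dp^{-jd}$ points, and $p^k=1+\sum_{j=1}^k(p^j-p^{j-1})$. So for each $y\in F$,
\[
\sum_{y'\in F}p^{k(y,y')}\le|F|+q^d\Big(1-\frac1p\Big)\sum_{j\ge1}p^{j(1-d)}\le q^d(\beta+p^{1-d}),
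\]
where the last step uses $d\ge2$. The function $\nu=\sum_{y\in F}H_y$ vanishes on $E$. By Cauchy--Schwarz and \eqref{planes},
\[
\big(|F|q^{d-1}\big)^2=\Big(\sum_{x\notin E}\nu(x)\Big)^2
\le(1-\alpha)q^d\sum_{y,y'\in F}|H_y\cap H_{y'}|
\le(1-\alpha)|F|q^{3d-2}(\beta+p^{1-d}).
\]
Thus $\beta\le(1-\alpha)(\beta+p^{1-d})$, that is, $\alpha\beta\le(1-\alpha)p^{1-d}$. It follows that $\alpha^2\le\alpha\beta+\alpha p^{-d}\le p^{1-d}$. \qed

\section{Proofs of the Preliminary Estimates}\label{Sec:prelim}

\subsection{Gauss Sums and Kloosterman Sums}\label{Sec:sums}

Let $\eta$ be the Legendre symbol and $G=\sum_{x\in\F_p}\psi(x^2)$. Then $|G|^2=\sum_{x,y}\psi((x-y)(x+y))=p$. For $s\ne0$ we have $\sum_x\psi(sx^2)=\sum_y\eta(y)\psi(sy)=\eta(s)G$, and completing the square gives
\begin{equation}\label{gauss}
\sum_{x\in\F_p}\psi(sx^2+ux)=\eta(s)\,G\,\psi\Big(-\frac{u^2}{4s}\Big).
\end{equation}

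The next bound is Weil's (\cite{Weil48}), and Stepanov (\cite{Stepanov}) first proved it by auxiliary polynomials. In the proof below, the exchange of $x$ and $x^r$ over $\F_{r^2}$ is taken from Bombieri (\cite{Bombieri}). The splitting of the trace into two halves appears in Schmidt's book (\cite{Schmidt}). The identity \eqref{double} is classical; see Carlitz (\cite{Carlitz}). For another recent treatment of Weil bounds by polynomials, see \cite{Kopparty}.

\begin{proposition}\label{Prop:Weil}
For $a,b\in\F_p^\times$ we have $\big|\sum_{x\in\F_p^\times}\psi(ax+b/x)\big|\le2\sqrt p$.
\end{proposition}

\begin{proof}
Let $f(X)=aX+bX^{-1}$. For a power $r\ge p$ of $p$, let $\Tr_r(z)=z+z^p+\dots+z^{r/p}$ be the trace from $\F_r$ to $\F_p$. Then $\psi_r=\psi\circ\Tr_r$ is a nontrivial additive character of $\F_r$. Put
\[
K_r=\sum_{x\in\F_r^\times}\psi_r(f(x)).
\]
This sum is real because $f$ is odd.

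\medskip
\noindent\emph{Step 1: a bound with a poor constant.}
Let $h=r/p$ and $g=f+f^p+\dots+f^h\in\F_p[X,X^{-1}]$. The highest term of $g$ is $aX^h$ and the lowest is $bX^{-h}$. For $x\in\F_{r^2}^\times$ we have $\Tr_{r^2}f(x)=g(x)+g(x^r)$. Fix $c\in\F_p$, and let $N_c$ be the number of $x\in\F_{r^2}^\times$ with
\begin{equation}\label{fiber}
g(x)+g(x^r)=c .
\end{equation}
Consider the Laurent polynomials
\[
X^{ri}\,(c-g(X))^j\,X^k,\qquad 0\le i<h,\quad 0\le j<p,\quad 0\le k<h+2 .
\]
There are $rh+2r$ triples $(i,j,k)$. All exponents that occur lie in $(-r,rh+1]$, which contains only $rh+r+1$ integers. So there are $\gamma_{ijk}\in\F_p$, not all zero, with
\[
\sum\gamma_{ijk}\,X^{ri}\,(c-g(X))^j\,X^k=0 .
\]
Substitute $X=x^r$, where $x$ solves \eqref{fiber}. Since $x^{r^2}=x$ and $c-g(x^r)=g(x)$, we find that $x$ is a root of
\[
P(X)=\sum\gamma_{ijk}\,X^i\,g(X)^j\,X^{rk}.
\]
The products $X^ig^jX^{rk}$ have degrees $i+hj+rk$. These are distinct, because $0\le i<h$, $0\le j<p$ and $r=hp$. Hence $P\ne0$. Moreover $X^rP$ is a polynomial of degree less than $M=r^2/p+3r$, so $N_c\le M$ for every $c$. As $\sum_c\psi(c)=0$ and $\sum_cN_c=r^2-1$, we obtain
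\begin{equation}\label{crude}
|K_{r^2}|=\Big|\sum_{c\in\F_p}(M-N_c)\psi(c)\Big|\le\sum_{c\in\F_p}(M-N_c)=3pr+1 .
\end{equation}

\medskip
\noindent\emph{Step 2: improving the constant.}
Make two lists of pairs: all $(x,y)\in\F_r^\times\times\F_r^\times$, and all $(x,y)=(x,x^r)$ with $x\in\F_{r^2}^\times$. The sum of $\psi_r(f(x)+f(y))$ is $K_r^2$ over the first list and $K_{r^2}$ over the second. Each polynomial $X^2-uX+v$ with $u\in\F_r$ and $v\in\F_r^\times$ arises as $(X-x)(X-y)$ exactly twice. Indeed, it comes twice from the first list if it has distinct roots in $\F_r$, twice from the second if it is irreducible, and once from each if it has a double root. Since $f(x)+f(y)=u(a+b/v)$,
\begin{equation}\label{double}
K_r^2+K_{r^2}=2\sum_{v\in\F_r^\times}\sum_{u\in\F_r}\psi_r\big(u(a+b/v)\big)=2r ,
\end{equation}
as only $v=-b/a$ contributes.

Let $\kappa_n=K_r/\sqrt r$ for $r=p^{2^n}$. This real sequence is bounded by \eqref{crude}, and $\kappa_{n+1}=2-\kappa_n^2$ by \eqref{double}. If $|\kappa_n|=2+\epsilon$ with $\epsilon>0$, then $|\kappa_{n+1}|\ge2+4\epsilon$, and iterating contradicts boundedness. Therefore $|\kappa_0|\le2$.
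\end{proof}

\subsection{Proof of Lemma \ref{Lem:field}}

Detect the condition $\|z\|=t$ by $p^{-1}\sum_s\psi(s(\|z\|-t))$, and apply \eqref{gauss} in each coordinate when $s\ne0$. For every $d\ge1$ and every $t\in\F_p$, including $t=0$, this gives
\begin{equation}\label{sphere}
\sum_{\|z\|=t}\psi(\mu\cdot z)=p^{d-1}\delta(\mu)+\frac{G^d}{p}\,W_d(t,\|\mu\|),
\qquad
W_d(t,b)=\sum_{s\ne0}\eta(s)^d\,\psi\Big(-ts-\frac{b}{4s}\Big).
\end{equation}
It suffices to show that $|W_d(t,b)|\le2\sqrt p$ when $t\ne0$.

For even $d$, this is Proposition \ref{Prop:Weil} if $b\ne0$, and the sum equals $-1$ if $b=0$. For odd $d$, it is Sali\'e's bound (\cite{Salie32}), which can be read off from \eqref{sphere} itself. The substitution $s\mapsto1/(4ts)$, followed by \eqref{sphere} in dimension one with radius $tb$ and $\mu=1$, gives
\[
|W_d(t,b)|=|W_1(tb,1)|=\sqrt p\,\Big|\sum_{z^2=tb}\psi(z)\Big|\le2\sqrt p .
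\]
This proves the lemma. \qed

\subsection{Proof of Lemma \ref{Lem:ring}}

Let $\Sigma=\{z\in\F_p^d:\|z\|\equiv t\pmod p\}$. For $z\in\Sigma$, let $B_z$ be the set of $x\in\Z_q^d$ that reduce to $z$. These sets are disjoint and cover $S_t$.

Suppose that $v\in\Z_q^d$ satisfies $z\cdot v\not\equiv0\pmod p$. Then $B_z$ is partitioned into $(q/p)^{d-1}$ \emph{segments} $\{x+uv:u\in p\Z_q\}$, each with $q/p$ points. \emph{Every such segment meets $S_t$ exactly once.} Indeed, for $x\in B_z$ and $u,u'\in p\Z_q$,
\[
\|x+uv\|-\|x+u'v\|=(u-u')\big(2x\cdot v+(u+u')\|v\|\big),
\]
and the last factor is a unit. So the map $u\mapsto\|x+uv\|$ from $p\Z_q$ to $t+p\Z_q$ is injective, hence bijective. Any $v\in B_z$ is an admissible direction, and therefore
\begin{equation}\label{count}
|S_t\cap B_z|=(q/p)^{d-1}\qquad\text{for all }z\in\Sigma .
\end{equation}

If $pm=0$, write $-m=(q/p)\mu$ with $\mu\in\F_p^d$. Then $\chi(-m\cdot x)=\psi(\mu\cdot z)$ on $B_z$, and \eqref{count} gives
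\[
\widehat{S_t}(m)=q^{-1}p^{1-d}\sum_{z\in\Sigma}\psi(\mu\cdot z).
\]
The required bound is now Lemma \ref{Lem:field}.

If $pm\ne0$, then $\chi(-m\cdot x)$ is a nontrivial character of $p\Z_q^d$, so it sums to zero over each $B_z$. Write $m=p^kw$ with $w\not\equiv0\pmod p$. At most two points of $\Sigma$ are multiples of $w$ modulo $p$, since $c^2\|w\|\equiv t$ has at most two solutions $c\in\F_p$. For any other $z\in\Sigma$, some minor $z_iw_j-z_jw_i$ is nonzero modulo $p$. In terms of the standard basis, the vector $v=w_je_i-w_ie_j$ then has $z\cdot v\not\equiv0\pmod p$ and $m\cdot v=0$. The character is constant on each segment in this direction, so
\[
\sum_{x\in S_t\cap B_z}\chi(-m\cdot x)=\frac pq\sum_{x\in B_z}\chi(-m\cdot x)=0 .
\]
Thus at most two of the sets $B_z$ contribute to $\widehat{S_t}(m)$, and \eqref{count} gives
\[
|\widehat{S_t}(m)|\le2q^{-d}(q/p)^{d-1}=2q^{-1}p^{1-d}\le2q^{-1}p^{-\frac{d-1}{2}} .
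\]
This proves the lemma, and with it Theorem \ref{Thm:distances}. \qed

\begin{thebibliography}{20}

\bibitem{Bombieri} E. Bombieri, {\it Counting points on curves over finite fields (d'apr\`es S. A. Stepanov)}, S\'eminaire Bourbaki 1972/73, Exp. 430.

\bibitem{Carlitz} L. Carlitz, {\it Kloosterman sums and finite field extensions}, Acta Arith. \textbf{16} (1969), 179--194.

\bibitem{CILRR} J. Cilleruelo, A. Iosevich, B. Lund, O. Roche-Newton and M. Rudnev, {\it Elementary methods for incidence problems in finite fields}, arXiv:1407.2397.

\bibitem{CIP} D. Covert, A. Iosevich and J. Pakianathan, {\it Geometric configurations in the ring of integers modulo $p^\ell$}, arXiv:1105.5373.

\bibitem{HI08} D. Hart and A. Iosevich, {\it Sums and products in finite fields: an integral geometric viewpoint}, Contemp. Math. \textbf{464} (2008).

\bibitem{IMS} A. Iosevich, J. Morales and A. Sant, {\it Radial incidence estimates for dot products over finite residue rings}, arXiv:2612.31465.

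\bibitem{IR07} A. Iosevich and M. Rudnev, {\it Erd\H os distance problem in vector spaces over finite fields}, Trans. Amer. Math. Soc. \textbf{359} (2007), 6127--6142.

\bibitem{Kopparty} S. Kopparty, {\it Recovering polynomials over finite fields from noisy character values}, arXiv:2601.07137.

\bibitem{Lichtin} B. Lichtin, {\it Distance and sum-product problems over finite $p$-adic rings}, Proc. London Math. Soc. \textbf{118} (2019).

\bibitem{MP} B. Murphy and G. Petridis, {\it A point-line incidence identity in finite fields, and applications}, Mosc. J. Comb. Number Theory \textbf{6} (2016).

\bibitem{Nica} B. Nica, {\it Unimodular graphs and Eisenstein sums}, arXiv:1505.05034.

\bibitem{PX} T. Pham and B. Xue, {\it On the distance problem over finite $p$-adic rings}, arXiv:2405.07325.

\bibitem{Salie32} H. Sali\'e, {\it \"Uber die Kloostermanschen Summen $S(u,v;q)$}, Math. Z. \textbf{34} (1932), 91--109.

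\bibitem{Schmidt} W. M. Schmidt, {\it Equations over Finite Fields: An Elementary Approach}, Lecture Notes in Math. \textbf{536}, Springer, 1976.

\bibitem{Stepanov} S. A. Stepanov, {\it Estimation of Kloosterman sums}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{35} (1971).

\bibitem{Weil48} A. Weil, {\it On some exponential sums}, Proc. Nat. Acad. Sci. U.S.A. \textbf{34} (1948), 204--207.

\end{thebibliography}
\end{document}
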